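\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thmd}{Theorem~D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\power}{\mathscr{P}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\wSP}{\mathsf{wSP}}
\newcommand{\AGP}{\mathsf{AGP}}
\newcommand{\wAGP}{\mathsf{wAGP}}
\newcommand{\ZFC}{\mathsf{ZFC}}
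\newcommand{\GCH}{\mathsf{GCH}}

\begin{document}

\title{Kurepa trees, slender lists, and intermediate models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lambie-Hanson and Stejskalov\'a: if there is a
supercompact cardinal, then in some generic extension there is an $\omega_1$-Kurepa tree and
$\ISP(\omega_2,\omega_2,\lambda)$ holds for all $\lambda\geq\omega_2$. Our model is an explicit
submodel of an extension by a product of Cohen forcings and L\'evy collapses, and its Kurepa tree
is a full binary tree of the ground model. A symmetry argument takes the place of both the
analysis of quotients of Mitchell forcing and the branch lemma for closed forcing. We also
shorten the proof of the equivalence between the slender tree property and the almost guessing
property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

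Many large cardinals are characterized by combinatorial principles that also make sense at
$\omega_2$, and one would like to know how these principles, when they hold there, constrain the
combinatorics of $\omega_1$. The two-cardinal tree properties are a case in point. They originate
in the characterizations of strongly compact and supercompact cardinals by Jech \cite{jech73} and
Magidor \cite{magidor}. Wei\ss\ \cite{weiss} adapted them to small cardinals by restricting them
to thin or slender lists, and Viale and Wei\ss\ \cite{viale_weiss} recast the strongest of them
in terms of guessing models.

The effect of these principles on Kurepa trees depends on the degree of slenderness (the
definitions are in Section~\ref{background_section}). Cox and Krueger \cite{cox_krueger} showed
that, if $\ISP(\omega_1,\omega_2,\lambda)$ holds for all $\lambda\geq\omega_2$, then there are
not even weak Kurepa trees. On the other hand, Cummings \cite{cummings} built a model with a
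Kurepa tree in which $\omega_2$ has the tree property. The paper \cite{ls} of Lambie-Hanson and
Stejskalov\'a culminates in the following two-cardinal version of Cummings's result, for which we
keep their lettering.

\begin{thmd}[Lambie-Hanson--Stejskalov\'a \cite{ls}]
If $\kappa$ is supercompact, then some generic extension satisfies all of the following:
\begin{enumerate}
  \item $2^\omega=\omega_2=\kappa$, and there is an $\omega_1$-Kurepa tree;
  \item $\ISP(\omega_2,\omega_2,\lambda)$ holds for every $\lambda\geq\omega_2$;
  \item $\SP(\omega_1,\omega_2,\lambda)$ fails for every $\lambda\geq\omega_2$, and in particular
  for $\lambda=|H(\omega_2)|$.
\end{enumerate}
\end{thmd}

Our purpose is to give a simpler proof of this theorem. It uses only textbook facts about forcing
and elementary embeddings, and it does not need the assumption of $\GCH$ above $\kappa$ that is
made in \cite[\S 9]{ls}.

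A lifted supercompactness embedding readily produces a branch through a given list in an outer
model. The work lies in showing that this branch is not new. In \cite{ls}, as in \cite{cummings},
the forcing is the product of Mitchell forcing \cite{mitchell} with a poset that adds a Kurepa
tree. One identifies the quotients of both posets, represents a tail of the Mitchell quotient as
a projection of a product, as in \cite{abraham}, and applies a branch lemma \cite[\S 7]{ls} that
is proved by building a binary tree of conditions labelled with maximal antichains. The recent
variation for weak Kurepa trees in \cite{ls2} also uses Mitchell forcing. One can exchange the
branch lemma for an approximation theorem for iterations, such as those of Mitchell
\cite{mitchell06}, Unger \cite{unger}, or Jakob \cite{jakob}. This keeps both posets and their
quotients, and moves the remaining work into the approximation theorem. For the tree property
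alone, Holy and L\"ucke \cite{holy_lucke} replace Mitchell forcing by a countable support
iteration of proper posets.

We use a different model, which is obtained by making two changes.
\begin{itemize}
  \item We do not add a tree. We collapse an inaccessible $\delta<\kappa$ to be $\omega_1$ and
  add $\kappa$-many Cohen subsets to $\delta$. The tree $({}^{<\delta}2)^V$ is then a Kurepa tree.
  \item We do not iterate. We force with a plain product, let the generic collapsing functions
  take finite decision trees as values, and keep only the results of evaluating these on a Cohen
  generic.
\end{itemize}
The embedding is now lifted by forcing with three further factors of the product, and we remove
them one at a time. Two are removed by the same chain condition lemma. The third, the collapse,
is removed by observing that its generic can be altered without changing the evaluations. This
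step, Claim~\ref{symmetry_claim}, involves no recursive construction and no bound on the width of
the list.

Several of the ingredients are known. Letting the collapses depend on Cohen reals is Mitchell's
idea \cite{mitchell}, and our decision trees are a small fragment of the term forcing used in
\cite{abraham}. The way we combine two conditions in Claim~\ref{symmetry_claim} is the mixing of
names on which the arguments of \cite{unger} and \cite{jakob} also rely. The chain condition lemma
is known from \cite{mitchell06,unger}, and the lifting argument is the standard one, as in
\cite{ls}. Obtaining a Kurepa tree by collapsing an inaccessible to $\omega_1$ is a classical
device, usually credited to Bukovsk\'y and Rowbottom. Our contribution is the choice of model and
the resulting proof of Lemma~\ref{key_lemma}.

Section~\ref{background_section} contains the definitions, and Section~\ref{preservation_section}
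contains the chain condition lemma. In Section~\ref{model_section} we construct the model and
prove its approximation property, and in Section~\ref{kurepa_section} we deduce Theorem~D.
Section~\ref{agp_section} is an independent supplement that shortens the proof of Theorem~A of
\cite{ls}. We do not treat Theorems B and C of that paper. For undefined notation and standard
facts, see \cite{jech}.

\section{Background on lists and guessing models}\label{background_section}

In this section, $\mu\leq\kappa\leq\lambda$ are uncountable cardinals and $\kappa$ is regular. A
\emph{$(\kappa,\lambda)$-list} is a sequence $D=\langle d_x\mid x\in\power_\kappa\lambda\rangle$
in which each $d_x$ is a subset of $x$.

\begin{definition}
Let $D$ be a $(\kappa,\lambda)$-list, and let $b\subseteq\lambda$.
\begin{enumerate}
  \item $D$ is \emph{$\mu$-slender} if, for all large enough $\theta$, club many
  $N\in\power_\kappa H(\theta)$ satisfy $d_{N\cap\lambda}\cap z\in N$ for all
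  $z\in N\cap\power_\mu\lambda$.
  \item $b$ is a \emph{cofinal branch} of $D$ if each $x\in\power_\kappa\lambda$ is contained in
  some $y\in\power_\kappa\lambda$ with $d_y\cap x=b\cap x$.
  \item $b$ is an \emph{ineffable branch} of $D$ if $d_x=b\cap x$ for stationarily many $x$.
\end{enumerate}
The principle $\SP(\mu,\kappa,\lambda)$ says that all $\mu$-slender $(\kappa,\lambda)$-lists have
cofinal branches, and $\ISP(\mu,\kappa,\lambda)$ says that they have ineffable branches.
\end{definition}

\begin{definition}
Let $d\subseteq x\in N\subseteq H(\theta)$. The set $d$ is \emph{$(\mu,N)$-approximated} if, for
each $z\in N\cap\power_\mu x$, some $e\in N$ satisfies $e\cap z=d\cap z$. It is
\emph{$N$-guessed} if some $e\in N$ satisfies $e\cap N=d\cap N$. We call $N\prec H(\theta)$ a
\emph{$\mu$-guessing model} if all $(\mu,N)$-approximated subsets of its elements are
$N$-guessed.
\end{definition}

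An \emph{$\omega_1$-Kurepa tree} is a tree of height $\omega_1$ with countable levels and at
least $\omega_2$-many cofinal branches.

\section{A preservation lemma}\label{preservation_section}

We need the approximation property of Hamkins \cite{hamkins} only for sets of ordinals.

\begin{definition}
Let $U\subseteq U'$ be transitive models of $\ZFC$ with the same ordinals. The pair $(U,U')$ has
the \emph{$\rho$-approximation property} if, whenever $b\in U'$ is a subset of an ordinal
$\lambda$ and $b\cap z\in U$ for all $z\in(\power_\rho\lambda)^U$, we have $b\in U$.
\end{definition}

\begin{lemma}[cf.\ \cite{mitchell06,unger}]\label{square_lemma}
Suppose that $\rho$ is regular and uncountable and $\bS\times\bS$ is $\rho$-c.c. Then
$(V,V^{\bS})$ has the $\rho$-approximation property.
\end{lemma}

\begin{proof}
Suppose that $p$ forces $\dot b\subseteq\lambda$ to be a counterexample. We choose
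$\zeta_i<\lambda$ and $p_i^0,p_i^1\leq p$ by recursion on $i<\rho$. At stage $i$, take $r\leq p$
deciding $\dot b\cap\{\zeta_k\mid k<i\}$. Since $r$ does not decide all of $\dot b$, there are
$\zeta_i$ and $p_i^0,p_i^1\leq r$ that decide ``$\zeta_i\in\dot b$'' in opposite ways. If $k<i$,
then $p_i^0$ and $p_i^1$ agree about $\zeta_k$, whereas $p_k^0$ and $p_k^1$ disagree. So the pairs
$(p_i^0,p_i^1)$ form an antichain of size $\rho$ in $\bS\times\bS$, a contradiction.
\end{proof}

We also recall the standard description of intermediate models.

\begin{fact}\label{intermediate_fact}
Let $B$ be a set of ordinals in a generic extension of $V$. Then $V[B]$, the least transitive
model of $\ZFC$ including $V\cup\{B\}$, is a generic extension of $V$. It is the union of the
models $L[y,B]$, where $y$ ranges over the sets of ordinals in $V$.
\end{fact}

Indeed, $V[B]$ is the extension by the complete subalgebra generated by the Boolean values
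$\|\zeta\in\dot B\|$, and the generic filter on this subalgebra is computed from $B$ by an
absolute recursion with parameters in $V$ \cite[Lemma 15.40 and Corollary 15.42]{jech}. Given an
element of $V[B]$, let $y$ code these parameters together with a name for it. We will apply the
fact to finite tuples of ordinal-valued functions on ordinals or pairs of ordinals, coded as sets
of ordinals by G\"odel pairing.

\section{Collapsing with decision trees}\label{model_section}

Fix inaccessible cardinals $\delta<\kappa$ for this section.

\begin{definition}
For an ordinal $\beta$, the set $X_\beta$ of \emph{decision trees} is the least set that contains
$\langle\gamma\rangle$ for all $\gamma<\beta+\omega$, and contains $\langle\eta,s_0,s_1\rangle$
whenever $\eta<\beta+\omega$ and $s_0,s_1\in X_\beta$. If $c$ is a $\{0,1\}$-valued function whose
domain includes $\beta+\omega$, then the \emph{value} $s[c]$ of $s\in X_\beta$ is given by
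\[
  \langle\gamma\rangle[c]:=\gamma,\qquad \langle\eta,s_0,s_1\rangle[c]:=s_{c(\eta)}[c].
\]
\end{definition}

These notions are absolute, and $|X_\beta|=|\beta+\omega|$. Let $\bL:=\Coll(\omega,{<}\delta)$.
For a set of ordinals $I$, define the following posets, ordered by reverse inclusion and always
computed in $V$:
\begin{itemize}
  \item $\bA_I$ consists of the partial functions from $I\times\delta$ to $2$ of size less than
  $\delta$;
  \item $\bP_I$ consists of the finite partial functions from $I$ to $2$;
  \item $\bQ_I$ consists of the partial functions $q$ on $I\times\delta$ of size less than
  $\delta$ such that $q(\beta,\xi)\in X_\beta$ for all $(\beta,\xi)\in\dom(q)$.
\end{itemize}
Thus $\bA_I$ and $\bP_I$ are Cohen forcings, and $\bQ_\kappa$ is a version of
$\Coll(\delta,{<}\kappa)$. Let $\bR_I:=\bA_I\times\bP_I\times\bQ_I$. We identify a generic filter
on each factor with its union.

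Let $G=(g,a,c,h)$ be $\bL\times\bR_\kappa$-generic over $V$. Our model is
\[
  W:=V[g,a,c,f],\qquad\text{where } f(i):=h(i)[c]\text{ for } i\in\kappa\times\delta.
\]
It is a generic extension of $V$ by Fact~\ref{intermediate_fact}.

\begin{lemma}\label{basic_lemma}
Let $I$ be a set of ordinals.
\begin{enumerate}
  \item In an extension of $V$ by $\bL\times\bR_I$, every set of fewer than $\delta$ ordinals is
  contained in a set that lies in $V$ and has size less than $\delta$ there.
  \item $\bL\times\bR_\kappa$ is $\kappa$-c.c.\ in $V$, and $\bA_I\times\bA_I$ is $\kappa$-c.c.\
  in $W$.
  \item In $W$, we have $\delta=\omega_1$ and $\kappa=\omega_2=2^\omega$, and
  $({}^{<\delta}2)^V$ is an $\omega_1$-Kurepa tree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The poset $\bA_I\times\bQ_I$ is $\delta$-closed, and after forcing with it,
$\bL\times\bP_I$ is $\delta$-c.c.\ by the $\Delta$-system lemma.

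(2) A condition in $\bL\times\bR_\kappa\times\bA_I\times\bA_I$ amounts to a partial function of
size less than $\delta$, with fewer than $\kappa$ possible values at each point. Since $\kappa$
is inaccessible, this product is $\kappa$-c.c.\ by the $\Delta$-system lemma. Hence
$\bA_I\times\bA_I$ is $\kappa$-c.c.\ in $V[G]$, and so also in $W$.

(3) By (1) and (2), $\delta$ and $\kappa$ are regular in $V[G]$, and hence in $W$. The function
$g$ makes all ordinals below $\delta$ countable. For $\gamma<\beta<\kappa$, genericity gives a
$\xi<\delta$ with $h(\beta,\xi)=\langle\gamma\rangle$, so the range of $f(\beta,\cdot)$ includes
$\beta$. Thus $\delta=\omega_1^W$ and $\kappa=\omega_2^W$. The function $c$ provides
$\kappa$-many reals, and there are only $\kappa$-many nice $\bL\times\bR_\kappa$-names for reals,
so $2^\omega=\kappa$ in $W$. Finally, the levels of $({}^{<\delta}2)^V$ have size less than
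$\delta$, and by genericity the functions $a(\beta,\cdot)$ for $\beta<\kappa$ determine distinct
cofinal branches through it.
\end{proof}

We now lengthen the product. Let $\alpha>\kappa$ be a limit ordinal, let $I:=[\kappa,\alpha)$,
and let $(a',c',h')$ be $\bR_I$-generic over $V[G]$. Put $f'(i):=h'(i)[c\cup c']$ for
$i\in I\times\delta$, and let
\[
  W^*:=V[g,\,a\cup a',\,c\cup c',\,f\cup f'].
\]

\begin{lemma}\label{key_lemma}
$(W,W^*)$ has the $\kappa$-approximation property.
\end{lemma}

\begin{proof}
Let $b\in W^*$ be a subset of an ordinal $\lambda$ such that $b\cap z\in W$ for all
$z\in(\power_\kappa\lambda)^W$. The triple $(a',c',h')$ is $\bR_I$-generic over $W$. Setting
$U:=W[a']$, we have
\[
  W\subseteq U\subseteq U[h']\subseteq U[h'][c'],
\]
and the last of these models includes $W^*$. We move $b$ down this chain.

\begin{claim}
$b\in U[h']$.
\end{claim}

\begin{proof}
Let $z\subseteq\lambda$ be countable in $U[h']$. By Lemma~\ref{basic_lemma}(1), applied to
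$\bL\times\bR_\alpha$, it is contained in some $z'\in(\power_\delta\lambda)^V$. Then
$b\cap z=(b\cap z')\cap z\in U[h']$. Since $\bP_I\times\bP_I$ is c.c.c.\ in $U[h']$,
Lemma~\ref{square_lemma} applies.
\end{proof}

\begin{claim}\label{symmetry_claim}
$b\in U$.
\end{claim}

\begin{proof}
We have two descriptions of $b$. By the previous claim, $b=\dot b^{h'}$ for some $\bQ_I$-name
$\dot b\in U$. By Fact~\ref{intermediate_fact}, there are $y\in V$ and an ordinal $\gamma$ such
that $b$ is the $\gamma^{\mathrm{th}}$ element in the canonical well-ordering of
$L[y,g,a\cup a',c\cup c',f\cup f']$. Thus $b=F(c',f')$, where $F$ is an absolute operation with
parameters in $U$. Fix $(p,q)\in\bP_I\times\bQ_I$ with $p\subseteq c'$ and $q\subseteq h'$ such
that, over $U$,
\begin{equation}\label{two_names}
  (p,q)\Vdash \dot b=F(\dot c',\dot f'),
\end{equation}
where $\dot c'$ and $\dot f'$ are the canonical names. It suffices to show that $q$ decides
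``$\zeta\in\dot b$'' in $\bQ_I$ for every $\zeta<\lambda$.

Suppose instead that $q_0,q_1\leq q$ decide ``$\zeta\in\dot b$'' in opposite ways. By extending
them, we may assume that they have the same domain $u$. Choose
$\eta\in[\kappa,\kappa+\omega)\setminus\dom(p)$, and define $r\supseteq q$ with domain $u$ by
\[
  r(i):=\langle\eta,q_0(i),q_1(i)\rangle\qquad\text{for } i\in u\setminus\dom(q).
\]
Then $r\in\bQ_I$, because $\eta<\beta+\omega$ for all $\beta\in I$.

Let $\bar h\supseteq r$ be $\bQ_I$-generic over $U$, and let $k<2$ be such that $q_k$ gives the
wrong answer as to whether $\zeta\in\dot b^{\bar h}$. Let $\tilde h$ be the result of overwriting
$\bar h\restriction u$ with $q_k$. Overwriting is an isomorphism, lying in $V$, between the cones
below $r$ and below $q_k$. Hence $\tilde h$ is generic over $U$ and $U[\tilde h]=U[\bar h]$. By
the choice of $k$, we have $\dot b^{\tilde h}\neq\dot b^{\bar h}$.

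Now let $\bar c\supseteq p\cup\{(\eta,k)\}$ be $\bP_I$-generic over $U[\bar h]$. Both
$(\bar c,\bar h)$ and $(\bar c,\tilde h)$ are generic over $U$ and extend $(p,q)$. Since
$\bar c(\eta)=k$, we have $r(i)[c\cup\bar c]=q_k(i)[c\cup\bar c]$ for all $i\in u$. The two pairs
therefore give the same interpretations to $\dot c'$ and $\dot f'$. By \eqref{two_names},
$\dot b^{\tilde h}=\dot b^{\bar h}$, which is a contradiction.
\end{proof}

Finally, $U$ is an extension of $W$ by $\bA_I$, whose square is $\kappa$-c.c.\ in $W$. So
$b\in W$ by Lemma~\ref{square_lemma}.
\end{proof}

\section{Slender lists and Kurepa trees}\label{kurepa_section}

Let $\kappa$ be supercompact, let $\delta<\kappa$ be inaccessible, and let $G$ and $W$ be as in
Section~\ref{model_section}. Clause (1) of Theorem~D holds in $W$ by Lemma~\ref{basic_lemma}. The
next result is clause (2).

\begin{theorem}\label{isp_theorem}
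In $W$, $\ISP(\omega_2,\omega_2,\lambda)$ holds for every $\lambda\geq\omega_2$.
\end{theorem}

\begin{proof}
In $W$, let $D=\langle d_x\mid x\in\power_\kappa\lambda\rangle$ be a $\kappa$-slender list, as
witnessed by a regular $\theta>\lambda$ and a club $C\subseteq\power_\kappa H$, where
$H:=H(\theta)^W$. Let $\nu:=|H|^W$. In $V$, take an elementary embedding $j:V\to M$ with critical
point $\kappa$ such that $j(\kappa)>\nu$ and ${}^\nu M\subseteq M$.

Form $a'$, $c'$, $h'$, $f'$, and $W^*$ as above, with $\alpha:=j(\kappa)$. The map $j$ sends
$\bL\times\bR_\kappa$ to $\bL\times\bR_\alpha$ and fixes each of its conditions. It therefore
lifts to $V[G]$, with $j(G)=(g,a\cup a',c\cup c',h\cup h')$ and hence $j(f)=f\cup f'$. The lift
is elementary also with predicates for $V$ and $M$, so it restricts to an elementary embedding
\[
  j:W\to\overline W:=M[g,\,a\cup a',\,c\cup c',\,f\cup f']\subseteq W^*.
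\]
Note that $j\restriction\nu\in\overline W$.

\begin{claim}\label{club_claim}
If, in $W$, $X\subseteq H$ and $E$ is a club in $\power_\kappa X$, then $j''X\in j(E)$.
\end{claim}

\begin{proof}
Since $E\subseteq H$, there is a surjection $\pi:\nu\to E$ in $W$. Then $j''E=j(\pi)''(j''\nu)$
belongs to $\overline W$, where it is a directed subset of $j(E)$ of size less than $j(\kappa)$.
Clubs are closed under such unions, so $\bigcup j''E\in j(E)$. As $j(x)=j''x$ for all $x\in E$,
this union is $j''X$.
\end{proof}

In particular, $j''H\in j(C)$. Let $d$ be the entry of $j(D)$ at $j''H\cap j(\lambda)=j''\lambda$,
and let
\[
  b:=\{\zeta<\lambda\mid j(\zeta)\in d\}\in\overline W.
\]
If $z\in(\power_\kappa\lambda)^W$, then $j(z)\in j''H$, so slenderness gives $d\cap j(z)=j(e)$
for some $e\in H$. It follows that $b\cap z=e\in W$. By Lemma~\ref{key_lemma}, $b\in W$.

Let $S:=\{x\in(\power_\kappa\lambda)^W\mid d_x=b\cap x\}$. Since $d=j''b=j(b)\cap j''\lambda$, we
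have $j''\lambda\in j(S)$. By Claim~\ref{club_claim} and elementarity, $S$ meets every club in
$W$. So $b$ is an ineffable branch of $D$.
\end{proof}

In \cite{ls}, clause (3) is derived by way of the almost guessing property. One can instead write
down a list with no cofinal branch.

\begin{proposition}\label{kurepa_prop}
If there is an $\omega_1$-Kurepa tree, then $\SP(\omega_1,\omega_2,\lambda)$ fails for every
$\lambda\geq\omega_2$.
\end{proposition}

\begin{proof}
Let $T$ be such a tree with underlying set $\omega_1$, and let
$\langle b_\beta\mid\beta<\omega_2\rangle$ be distinct cofinal branches. For
$x\in\power_{\omega_2}\lambda$, let $d_x:=x\cap b_{\sup(x\cap\omega_2)}$.

Suppose that $\omega_1\cup\{T\}\subseteq N\prec H(\theta)$ and $z\in N$ is countable. For each
$\beta$, a sufficiently high node $t\in b_\beta$ satisfies
\begin{equation}\label{branch_eq}
  b_\beta\cap z=\{s\in z\cap\omega_1\mid s<_T t\}\in N.
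\end{equation}
Hence the list is $\omega_1$-slender. If $b$ were a cofinal branch of the list, then for each
$\gamma\in[\omega_1,\omega_2)$, the definition applied to $x=\gamma+1$ would give some
$\beta\geq\gamma$ with $b\cap\omega_1=b_\beta$. This is impossible, since the $b_\beta$ are
distinct.
\end{proof}

This completes the proof of Theorem~D. The answer given in \cite{ls} to a question of Viale
\cite{viale} can be read off from the same embedding.

\begin{corollary}
In $W$, for each regular $\theta\geq\omega_2$, stationarily many
$N\in\power_{\omega_2}H(\theta)$ are $\omega_2$-guessing but not $\omega_1$-guessing.
\end{corollary}

\begin{proof}
Take $j$ as above for $H=H(\theta)^W$. Suppose that $x\in H$ and that, in $\overline W$, the set
$d\subseteq j(x)$ is $(j(\kappa),j''H)$-approximated. Fix a bijection $\pi:|x|\to x$ in $W$, and
let $b:=\{\zeta<|x|\mid j(\pi)(j(\zeta))\in d\}\in\overline W$. For $z\in(\power_\kappa|x|)^W$,
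there is $e\in H$ such that $d$ and $j(e)$ agree on $j(\pi''z)$, and so
$b\cap z=\pi^{-1}[e]\cap z\in W$. Thus $b\in W$ by Lemma~\ref{key_lemma}, and $j(\pi''b)$ witnesses
that $d$ is $j''H$-guessed. By Claim~\ref{club_claim} and elementarity, the $\omega_2$-guessing
models are stationary in $W$.

Let $T$ be as in the previous proof. If $\omega_1\cup\{T\}\subseteq N\prec H$ and
$|N|=\omega_1$, then some $b_\beta$ is not in $N$. This branch is $(\omega_1,N)$-approximated by
\eqref{branch_eq}, and it is not $N$-guessed, since $\omega_1\subseteq N$.
\end{proof}

\section{The almost guessing property}\label{agp_section}

We end with Theorem~A of \cite{ls}. Let $\mu\leq\kappa$ be any uncountable cardinals with
$\kappa$ regular. A \emph{strong club} in $\power_\kappa X$ is a cofinal set that is closed under
arbitrary unions of fewer than $\kappa$ of its elements.

\begin{definition}
For regular $\theta\geq\kappa$, the principle $\AGP(\mu,\kappa,\theta)$ says the following. For
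every cofinal $S\subseteq\power_\kappa H(\theta)$ and every $x\in H(\theta)$, each club in
$\power_\kappa H(\theta)$ has an element $M\ni x$ such that every $(\mu,M)$-approximated
$d\subseteq x$ is $N$-guessed for some $N\in S$ with $x\in N\subseteq M$. The principle
$\wAGP(\mu,\kappa,\theta)$ says the same of each strong club.

The principle $\wSP(\mu,\kappa,\lambda)$ says that a $(\kappa,\lambda)$-list has a cofinal branch
provided that, for a large enough regular $\theta$, the set $d_{M\cap\lambda}$ is
$(\mu,M)$-approximated for all $M$ in some strong club in $\power_\kappa H(\theta)$.
\end{definition}

\begin{theorem}[{\cite[Theorem A]{ls}}]
$\SP(\mu,\kappa,\lambda)$ holds for all $\lambda\geq\kappa$ if and only if
$\AGP(\mu,\kappa,\theta)$ holds for all regular $\theta\geq\kappa$. The same is true of $\wSP$
and $\wAGP$.
\end{theorem}

Our proof from right to left replaces the elementary submodel argument of \cite{ls} by closure
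under a single function. The proof from left to right is theirs, arranged so as to cover both
versions.

\begin{proof}
Read ``almost all'' as referring to clubs in the first version and to strong clubs in the second.
Club many $M$ are closed under intersections. So in both versions the relevant lists are those
for which, with $\theta$ large, $d_{M\cap\lambda}$ is $(\mu,M)$-approximated for almost all
$M\in\power_\kappa H(\theta)$. Call these lists \emph{slender}.

Assume the guessing principle, and suppose that a slender $(\kappa,\lambda)$-list has no cofinal
branch. Let $\theta>\lambda$ be a regular cardinal witnessing slenderness. For each
$e\in H(\theta)$, choose $x_e\in\power_\kappa\lambda$ such that $d_y\cap x_e\neq e\cap x_e$ for
all $y\supseteq x_e$. The set $S$ of all $N\in\power_\kappa H(\theta)$ such that $x_e\subseteq N$
for every $e\in N$ is cofinal. The guessing principle gives $M\supseteq N\in S$ and $e\in N$ with
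$d_{M\cap\lambda}\cap N=e\cap N$. This contradicts the choice of $x_e$.

Conversely, assume the tree principle, and suppose that $S$ and $x$ witness a failure of the
guessing principle at $\theta$. For each $M$ in some (strong) club $C$, choose a
$(\mu,M)$-approximated $d^M\subseteq x$ that is not $N$-guessed for any $N\in S$ with
$x\in N\subseteq M$. Let $\lambda:=|H(\theta)|$, and fix a bijection $\pi:\lambda\to H(\theta)$.
For $y\in\power_\kappa\lambda$, choose $M_y\in C$ including $\pi''y$, with equality if possible,
and let $d_y:=y\cap\pi^{-1}[d^{M_y}]$.

For large $\theta'$, almost all $K\in\power_\kappa H(\theta')$ satisfy
$K\cap H(\theta)=\pi''(K\cap\lambda)\in C$, include each of their elements of size less than
$\kappa$, and are closed under $z\mapsto x\cap\pi''z$ and $e\mapsto\pi^{-1}[e\cap x]$. Fix such a
$K$ and $z\in K\cap\power_\mu\lambda$, and let $M:=K\cap H(\theta)$. Some $e\in M$ agrees with
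$d^M$ on $x\cap\pi''z$, and then $\pi^{-1}[e\cap x]\in K$ agrees with $d_{K\cap\lambda}$ on $z$.
The list is therefore slender, so it has a cofinal branch $b$.

Since $\pi''b\subseteq x$, there is $N\in S$ with $x,\pi''b\in N$. Take $y\supseteq\pi^{-1}[N]$
such that $d_y$ agrees with $b$ on $\pi^{-1}[N]$. Then $N\subseteq M_y$, and $\pi''b$ witnesses
that $d^{M_y}$ is $N$-guessed, a contradiction.
\end{proof}

\end{document}
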